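\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bv}{\mathbf}
\newcommand{\scg}{\texttt{SCG}}
\newcommand{\SC}{\mathtt{SC}}
\newcommand{\II}{\mathbb{I}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Information Design in Singleton Congestion Games:\\ Short Proofs, One Agent at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou, Nguyen and Xu proved that optimal \emph{public} and \emph{private} signaling schemes for singleton congestion games can be computed in polynomial time when the number of resources is a constant. This paper gives a shorter proof of their result. We build an action profile one agent at a time and remember only a small summary of the choices made so far. For public signaling, this produces a short list of profiles to recommend. For private signaling, it produces a small graph on which an optimal scheme is a random walk. Each problem becomes one explicit linear program, whose correctness needs no duality, no separation oracle and no matching or maximum-flow computation.

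We also reprove their equilibrium-oblivious hardness theorem for many resources. An elementary reduction replaces a PCP-based one, and raises the inapproximability factor for $N$ agents from $1+\frac1{5N}$ to $N^{1-\epsilon}$.
\end{abstract}

\section{Introduction}

A navigation service knows more about today's roads than its drivers do, and the operator of a computing cluster knows more about its machines than the users who submit jobs. In both cases each user picks one resource and suffers when others pick the same one. The informed party cannot dictate these choices, but she can decide what to disclose. \emph{Information design} \cite{KG,BM} asks which disclosure policy leads to the lowest total cost.

Zhou, Nguyen and Xu \cite{ZNX} studied this question for singleton congestion games (\scg{}s) with $N$ agents and $R$ resources. Their main result is that, for constant $R$, an exactly optimal policy can be found in polynomial time. This holds when all agents hear the same signal (their Theorem~1) and when signals are private (their Theorem~2). Either problem has a standard linear program (LP), with a variable for each state and each of up to $R^N$ action profiles. The task is to shrink that LP, although different agents may have access to different resources. We show that it is enough to go through the agents in order.

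\subsection{An illustrative example.}

Take three agents with action sets $\{1,2\}$, $\{2,3\}$ and $\{3,1\}$. With $j$ users, the resources cost $c_1(j)=2(j-1)$, $c_2(j)=0$ and $c_3(j)=1$. The profiles $(1,2,3)$ and $(2,3,1)$ both put one agent on each resource, but only the first is an equilibrium. They differ in the \emph{moves} open to the agents: $1\to2$, $2\to3$, $3\to1$ in the first profile, and the reverse moves in the second. The loads and the set of moves together decide whether a profile is an equilibrium, and both can be updated as each agent is added. This is all that public signaling needs.

If we record only the loads after each agent, the two profiles become the paths
\[
000\to100\to110\to111 \qquad\text{and}\qquad 000\to010\to011\to111 .
\]
What agent $i$ pays, and what she would pay after a deviation, can be read from the $i$-th step and the endpoint. So once the endpoint is fixed, all that matters about a random profile is how often each step is taken. This is all that private signaling needs.

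\subsection{Overview of results and techniques.}

Our Theorems~\ref{thm:public}--\ref{thm:hard} are numbered as in \cite{ZNX}, and no result of that paper is used in their proofs.

\paragraph{Public signaling.} The proof in \cite{ZNX} uses a cited duality argument to pass to a non-convex problem over posteriors. It splits that problem by loads and sign patterns, tests each case with a maximum flow, and solves an LP for each case that survives. We keep one profile for each pair of loads and moves, and solve the standard LP once on these profiles.

\paragraph{Private signaling.} The proof in \cite{ZNX} optimizes over a reduced form, and its crux is that every feasible reduced form comes from a scheme. This is shown through integrality of maximum flows and repeated runs of Ford--Fulkerson. We let the variables also record the loads created by earlier agents. The crux then disappears: after normalization, the variables are the transition probabilities of the scheme itself. The price is an LP with roughly $N^{2R}$ variables per state instead of $N^R$, which is within the original $\poly(N^R)$ bound.

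\paragraph{Hardness.} The proof in \cite{ZNX} starts from a gap theorem of Khot and Saket for almost colorable graphs and needs a case analysis of the equilibria. We start from \textsc{Not-All-Equal 3Sat} and use step functions as costs. The resulting factor $N^{1-\epsilon}$ is essentially the best possible.

\paragraph{The bound in Theorem~\ref{thm:public}.} In \cite{ZNX} the running time for public signaling is written $\poly(N,2^{R(R-1)})$, in a section where $R$ is constant. The algorithm there goes through $O(N^R2^{R(R-1)})$ cases, so the degree in $N$ depends on $R$. We prove the same bound and display this dependence. Appendix~\ref{app:w1} shows that a degree independent of $R$ is impossible unless $\mathrm{FPT}=\mathrm{W}[1]$.

\subsection{Additional related work.}

We keep two observations from \cite{ZNX}. First, equilibria can be classified by their loads and one bit for each ordered pair of resources. Their bits compare costs under a posterior. Ours depend only on the profile, which is why they can be updated agent by agent. Second, obedience involves only the state, the loads and the agent's own action. For two resources this goes back to Yang, Iyer and Frazier \cite{YIF}. In the hardness proof, reading a combinatorial solution off a posterior follows \cite{DX,ZNX}.

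Shaki, Gan and Kraus \cite{SGK} also solve LPs over representative profiles, in a more general model with a constant number of agent types. They keep one profile for each table of counts by type and action. An \scg{} can have $2^R-1$ types, so this gives a polynomial in $N$ whose degree is exponential in $R$, whereas the degree in \cite{ZNX} and here is $O(R)$. With a single state, private signaling is the problem of finding an optimal correlated equilibrium. Papadimitriou and Roughgarden \cite{PR} solve it for anonymous games by the ellipsoid method; see also \cite{JL}.

Our tools are classical. Accumulating action counts player by player is used, for example, to compute expected payoffs in action-graph games \cite{JLB}. Dynamic programs are known to give flow formulations \cite{MRC}, and normalizing a flow into a memoryless rule is standard for Markov decision processes \cite{DS}. Zhang, Farina, Celli and Sandholm \cite{ZFCS} use flows in acyclic graphs for optimal correlation in extensive-form games. Our contribution in Section~\ref{sec:few} is the choice of summaries that lets these tools do all the work.

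\section{Preliminaries.}

\subsection{Singleton congestion games (\scg{}s).}

There are $N\ge2$ agents and $R$ resources. Agent $i$ picks a resource $a_i$ from a nonempty set $A_i\subseteq[R]$. The game is \emph{symmetric} if every $A_i$ equals $[R]$. A profile $\bv a\in A=A_1\times\dots\times A_N$ has a \emph{configuration} $\bv n=\bv n(\bv a)$, where $n_r$ counts the agents on $r$, and a set of \emph{moves}
\[
D(\bv a)=\{(a_i,s): i\in[N],\ s\in A_i\setminus\{a_i\}\}.
\]

A state $\theta$ is drawn from a finite set $\Theta$ according to a prior $\mu$ of full support. Each agent on $r$ pays $c_r^\theta(n_r)$, where $c^\theta_r$ is nonnegative and nondecreasing. The social cost, and the gain of an agent who moves from $r$ to $s\neq r$, are
\[
\SC^\theta(\bv n)=\sum_{r:\,n_r>0} n_r\,c_r^\theta(n_r)
\qquad\text{and}\qquad
g^\theta_{rs}(\bv n)=c^\theta_r(n_r)-c^\theta_s(n_s+1).
\]
Under a common belief $p$ on $\Theta$, the profile $\bv a$ is a (pure Nash) \emph{equilibrium} exactly when
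\begin{equation}\label{eq:nash}
\sum_\theta p_\theta\, g^\theta_{rs}(\bv n(\bv a))\le0\qquad\text{for all }(r,s)\in D(\bv a).
\end{equation}
An equilibrium exists under every belief \cite{Ros}. The prior and the costs are given as tables of rationals, and running times omit factors polynomial in the input length. We use the fact that an explicitly given LP can be solved exactly in polynomial time \cite{Kha}.

\subsection{Signaling schemes.}

The principal commits to a scheme, observes $\theta$, and wants to minimize the expected social cost. We describe a scheme by the joint distribution of the state and the signals. Its marginal on $\Theta$ must be $\mu$.

\paragraph{Public signaling schemes.} All agents see the same signal and play an equilibrium under their common posterior. Under \emph{optimistic} selection they play one of least expected social cost.

\paragraph{Private signaling schemes.} Each agent sees only her own signal, and the agents play the Bayes--Nash equilibrium that the principal prefers. Equivalently \cite{BM}, the principal chooses a distribution of $(\theta,\bv a)$, with marginal $\mu$, that is \emph{obedient}:
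\begin{equation}\label{eq:obey}
\mathbb{E}\big[\,\II(a_i=r)\,g^\theta_{rs}(\bv n(\bv a))\,\big]\le0\qquad\text{for all $i$ and all distinct }r,s\in A_i .
\end{equation}
Indeed, every equilibrium outcome satisfies \eqref{eq:obey}, since agent $i$ could play $s$ whenever she was about to play $r$. Conversely, if \eqref{eq:obey} holds and each agent $i$ is told $a_i$, then following this advice is an equilibrium.

\section{Efficient signaling with few resources.}\label{sec:few}

\subsection{Optimal public signaling.}

\begin{theorem}\label{thm:public}
Under optimistic selection, an optimal public signaling scheme can be computed in time $\poly(N^R,2^{R(R-1)})$.
\end{theorem}

\begin{proof}
Call $(\bv n(\bv a),D(\bv a))$ the \emph{signature} of $\bv a$. Profiles with the same signature have the same social cost in every state and, by \eqref{eq:nash}, are equilibria under the same beliefs.

\medskip\noindent\textbf{Step 1: listing one profile per signature.}
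Define the signature of a prefix $(a_1,\dots,a_i)$ in the same way, using only the first $i$ agents. Let $L_0$ consist of the empty prefix, and obtain $L_i$ from $L_{i-1}\times A_i$ by keeping one prefix of each signature. Appending $a_i$ to two prefixes of length $i-1$ with equal signatures gives equal signatures. By induction, $L_i$ therefore represents the signature of every prefix of length $i$. Each list has at most $(N+1)^R2^{R(R-1)}$ members, so $L=L_N$ is computed within the time bound.

\medskip\noindent\textbf{Step 2: solving the standard LP on the list.}
With variables $x_{\theta\bv a}\ge0$ for $\theta\in\Theta$ and $\bv a\in L$, solve
\begin{equation}\label{lp:public}
\begin{array}{lll}
\text{minimize} & \sum_{\theta}\sum_{\bv a\in L} x_{\theta\bv a}\,\SC^\theta(\bv n(\bv a)) \\[4pt]
\text{subject to} & \sum_\theta x_{\theta\bv a}\,g^\theta_{rs}(\bv n(\bv a))\le0, & \text{for }\bv a\in L,\ (r,s)\in D(\bv a),\\[4pt]
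& \sum_{\bv a\in L}x_{\theta\bv a}=\mu_\theta, & \text{for }\theta\in\Theta.
\end{array}
\end{equation}
A feasible $x$ is a public scheme in which $\bv a$ is an equilibrium after the signal $\bv a$. Its optimistic cost is thus at most its objective value.

Conversely, take any public scheme. By Step~1, after each signal some cheapest equilibrium lies in $L$; select one. Let $x_{\theta\bv a}$ be the probability that the state is $\theta$ and $\bv a$ is selected. Weight \eqref{eq:nash} by the probability of the signal, and sum over the signals that select $\bv a$. This shows that $x$ is feasible, and its objective value is the cost of the scheme. Hence an optimal solution of \eqref{lp:public} is an optimal scheme.
\end{proof}

\subsection{Optimal private signaling.}

Here the principal first draws the final configuration $\bv n$. She then assigns resources to the agents in order, remembering only the loads $\bv m$ assigned so far.

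\begin{theorem}\label{thm:private}
An optimal private signaling scheme can be computed in time $\poly(N^R)$.
\end{theorem}

\begin{proof}
Write $|\bv m|=\sum_r m_r$, and let $\bv u_r$ be the $r$-th unit vector.

\medskip\noindent\textbf{Step 1: profiles as paths.}
Take a vertex $(\theta,\bv n,\bv m)$ for each state $\theta$ and all integer vectors $\bv 0\le\bv m\le\bv n$ with $|\bv n|=N$. Call it a \emph{source} if $\bv m=\bv 0$ and a \emph{sink} if $\bv m=\bv n$. If it is not a sink, put $i=|\bv m|+1$, and for each $r\in A_i$ with $m_r<n_r$ draw an arc
\[
(\theta,\bv n,\bv m)\longrightarrow(\theta,\bv n,\bv m+\bv u_r)\qquad\text{with label }(\theta,\bv n,i,r).
\]
We say that this arc \emph{gives $r$ to $i$}. The source--sink paths correspond one-to-one to the pairs $(\theta,\bv a)\in\Theta\times A$: the $i$-th arc on the path of $(\theta,\bv a)$ has label $(\theta,\bv n(\bv a),i,a_i)$.

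Take a variable $y_e\ge0$ for each arc $e$. Let $\inn(v)$ and $\out(v)$ be the sums of $y$ over the arcs entering and leaving $v$. In the following LP, the $\theta,\bv n,r$ in a term with $y_e$ come from the label of $e$:
\begin{equation}\label{lp:private}
\begin{array}{lll}
\text{minimize} & \sum_e y_e\,c^\theta_r(n_r)\\[4pt]
\text{subject to} & \sum_{e\text{ gives }r\text{ to }i}\; y_e\,g^\theta_{rs}(\bv n)\le0, & \text{for $i\in[N]$ and distinct }r,s\in A_i,\\[4pt]
& \inn(v)=\out(v), & \text{for $v$ neither a source nor a sink},\\[4pt]
& \sum_{\bv n}\out(\theta,\bv n,\bv 0)=\mu_\theta, & \text{for }\theta\in\Theta.
\end{array}
\end{equation}
Given a distribution of $(\theta,\bv a)$ with marginal $\mu$, let $y_e$ be the probability that its path uses $e$. Then the last two constraints hold. By linearity of expectation, the objective is the expected social cost and the first constraint is exactly \eqref{eq:obey}. So every obedient distribution gives a feasible $y$ of the same cost.

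\medskip\noindent\textbf{Step 2: a feasible solution as a random walk.}
Let $y$ be feasible. Start at the source $v$ with probability $\out(v)$. Until a sink is reached, leave the current vertex $v$ along its outgoing arc $e$ with probability $y_e/\out(v)$.

If a vertex $v$ is visited with probability $\out(v)$, then each arc $e$ leaving it is used with probability $y_e$. Since $\inn=\out$ at intermediate vertices, induction on $|\bv m|$ shows that this is so for every vertex other than a sink. In particular, the walk never visits such a vertex with $\out(v)=0$, so it ends at a sink. Its path defines a random pair $(\theta,\bv a)$ with marginal $\mu$ and arc probabilities $y$. By Step~1 this distribution is obedient, and its cost is the objective value of $y$.

Thus an optimal solution of \eqref{lp:private} gives an optimal scheme. In state $\theta$, the principal draws $\bv n$ with probability $\out(\theta,\bv n,\bv 0)/\mu_\theta$ and runs the walk from $(\theta,\bv n,\bv 0)$. The graph has at most $|\Theta|(N+1)^{2R}$ vertices, each of outdegree at most $R$, which gives the time bound.
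\end{proof}

\begin{remark}
An optimal scheme can also be written as an explicit table in the same time. While $y\ne0$, extend an arc of positive value in both directions to a source--sink path of such arcs, which is possible since $\inn=\out$. Give the corresponding pair $(\theta,\bv a)$ the least value on this path as its probability, and subtract that value along the path. Each round preserves $\inn=\out$ and sets an arc to zero. The table therefore has at most one entry per arc, and its arc probabilities are the original $y$.
\end{remark}

\section{Hardness of public signaling with many resources.}

The following notion from \cite{ZNX} grants the algorithm the best equilibria and charges the benchmark for the worst ones. An algorithm outputs its scheme as a table of probabilities.

\begin{definition}[Equilibrium-oblivious inapproximability]
Let $W$ be the infimum cost of a public scheme when the most expensive equilibrium is played after each signal. An $\alpha$-approximation is \emph{equilibrium-obliviously NP-hard} if it is NP-hard to find a public scheme of optimistic cost at most $\alpha W$.
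\end{definition}

\begin{theorem}\label{thm:hard}
For each fixed $\epsilon\in(0,1)$, an $N^{1-\epsilon}$-approximation of optimal public signaling is equilibrium-obliviously NP-hard, even in symmetric \scg{}s. In particular, so is a $(1+\frac1{5N})$-approximation.
\end{theorem}

We reduce from \textsc{Not-All-Equal 3Sat}, which is NP-complete \cite{Sch}: given clauses of three literals over $k$ variables, decide whether some assignment gives every clause a true literal and a false literal. Let the family $\mathcal F$ consist of the clauses, the clauses with all literals negated, and the $k$ pairs $\{z,\neg z\}$. A \emph{solution} is a set of at most $k$ literals that meets every member of $\mathcal F$. Solutions are exactly the sets of true literals of valid assignments. So a solution has size $k$, and its complement is also a solution.

Put $t=|\mathcal F|$, $M=(4kt)^{\lceil1/\epsilon\rceil}$ and $N=tM+k$. The state is a uniformly random literal. There is a resource for each $C\in\mathcal F$ and for each literal $\ell$, all open to every agent, with costs
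\[
c_C^\theta(j)=\begin{cases}0, & j\le M,\\ 1+2k\,\II(\theta\in C), & j>M,\end{cases}
\qquad\qquad
c^\theta_\ell(j)=2+6kM\,\II(\theta=\ell\text{ or }j\ge2).
\]

\begin{lemma}\label{lem:yes}
If a solution exists, then $W\le2k$.
\end{lemma}

\begin{proof}
Announce whether $\theta$ belongs to the solution. Either posterior is uniform on some solution $H$. Give quota $M$ to each $C$, quota $1$ to each literal outside $H$, and quota $0$ to each literal in $H$. The expected cost of a resource is at most $2$ within its quota and more than $2$ above it, because each $C$ has probability at least $1/k$. The quotas sum to $N$. So if one resource is above its quota, another is below, and an agent gains by moving. Every equilibrium therefore meets the quotas exactly and has social cost $2k$.
\end{proof}

\begin{lemma}\label{lem:no}
If an equilibrium under a belief $p$ has expected social cost at most $M$, then $H_p=\{\ell:p_\ell\ge\frac1{6k}\}$ is a solution.
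\end{lemma}

\begin{proof}
The cost would exceed $M$ if some $C$ had more than $M$ agents, if some literal were shared, or if some literal in $H_p$ were used. So at least $k$ agents sit alone on literals outside $H_p$, and $|H_p|\le k$. Such an agent pays at least $2$, and would pay at most $1+2k\,p(C)$ after moving to $C$. Hence $p(C)\ge\frac1{2k}$ for every $C\in\mathcal F$. As $|C|\le3$, every $C$ meets $H_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The game has polynomial size for fixed $\epsilon$. Since $N\le2tM$ and $N^\epsilon\ge4kt$, we have $2kN^{1-\epsilon}\le M$. If a solution exists, then by Lemma~\ref{lem:yes} an $N^{1-\epsilon}$-approximate scheme has optimistic cost at most $M$. By Lemma~\ref{lem:no}, $H_p$ is then a solution for one of its posteriors $p$. Testing $H_p$ for each posterior thus decides the instance. The last claim follows from $1+\frac1{5N}\le N^{1/2}$.
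\end{proof}

\begin{remark}
In symmetric games, revealing the state is an $N$-approximation, by a standard argument. Fix the state, an equilibrium configuration $\bv n$ and a cheapest configuration $\bv n^*$. If they differ, then $n_r<n_r^*$ for some $r$, so every agent pays at most $c^\theta_r(n_r+1)\le c^\theta_r(n^*_r)\le\SC^\theta(\bv n^*)$.
\end{remark}

\appendix
\section{The degree in Theorem~\ref{thm:public} must depend on $R$.}\label{app:w1}

This appendix only justifies the form of the time bound. None of the proofs above uses it.

\begin{proposition}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no computable $f$ such that an optimal public scheme, under optimistic selection, can be computed in time $f(R)$ times a fixed polynomial in the input length.
\end{proposition}

\begin{proof}
Consider a graph whose vertices form $k\ge3$ independent classes, each numbered $1,\dots,\nu$. Deciding whether it has a $k$-clique is W[1]-hard with parameter $k$ \cite{FHRV}. Let $E$ be its edge set. For each of the $q=\binom k2$ pairs $P$ of classes, let $E_P$ be the set of edges between them, which we may assume to be nonempty. Put $K=6q|E|$, and let the state be a uniformly random edge.
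\begin{itemize}
\item Class $h$ has $\nu$ agents, who choose between two resources $h^+$ and $h^-$. If $\theta$ has an endpoint $v$ in class $h$, then $c^\theta_{h^+}(j)=K\,\II(j>v)$ and $c^\theta_{h^-}(j)=K\,\II(j>\nu-v)$. These agents then pay nothing if $n_{h^+}=v$, and at least $K$ in total otherwise. In all other states both resources are free.
\item Each pair $P$ is a resource, with one agent who can use only $P$. Its costs are $c^\theta_P(1)=0$ and $c_P^\theta(j)=3+q\,\II(\theta\in E_P)$ for $j\ge2$. One last agent can use any $P$, or a backup resource of constant cost $4$.
\end{itemize}
The game has polynomial size, and $R=2k+q+1$.

If $\theta$ is revealed, there is an equilibrium of cost $6$: the class agents pay nothing, and the last agent joins some $P$ with $\theta\notin E_P$. Under the uniform belief on the edges of a $k$-clique, there is an equilibrium of cost $4$: each $n_{h^+}$ is the clique's vertex in class $h$, and the last agent takes the backup. So if a $k$-clique exists, pooling its edges and revealing all other states costs less than $6$.

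Conversely, suppose an equilibrium under a belief $p$ costs less than $6$. The last agent must be on the backup, so $p(E_P)\ge1/q$ for every $P$. Any most likely edge $\theta_P$ of $E_P$ then has probability at least $1/(q|E|)=6/K$. Hence the class agents pay less than $K$ in state $\theta_P$, so its endpoint in each class $h\in P$ is $n_{h^+}$. The edges $\theta_P$ therefore form a $k$-clique. Testing these edges for each posterior of an optimal scheme decides whether a $k$-clique exists.
\end{proof}

\end{document}
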